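\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\newtheorem*{conjecture}{Enhanced polylogarithm conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Li}{\mathrm{Li}}
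\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\HM}{H_{\mathscr{M}}}
\newcommand{\HD}{H_{\mathscr{D}}}
\newcommand{\LM}{\mathscr{L}^{\mathrm{MTM}}}
\newcommand{\LH}{\mathscr{L}^{\mathrm{Hod}}}
\newcommand{\ezeta}{\widehat{\zeta}}
\newcommand{\eLi}{\widehat{\mathcal{L}}}
\newcommand{\lra}{\longrightarrow}

\title{Enhanced zeta values and the $K$-theory of ray class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every weight the enhanced zeta values of an imaginary quadratic field are the complex regulators of a Galois-equivariant basis for the rational algebraic $K$-theory of a ray class field. It follows that the enhanced polylogarithm conjecture of Zagier--Gangl and Sato is equivalent to Zagier's original conjecture for that field. In particular it holds in weights three and four. We also obtain its analogue for multiple polylogarithms in all weights.
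\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{ZG00} Zagier and Gangl lifted the partial zeta values of ideal classes of an imaginary quadratic field $K \subset \C$ to \emph{enhanced zeta values} in $\C/\Q(m)$, where $\Q(m) = (2\pi i)^m\Q$. Sato extended these to ray classes \cite{Sat19}, as follows. Fix a nonzero ideal $\ff \subseteq \mathcal{O}_K$ and let $w$ be the number of units congruent to $1$ modulo $\ff$. Given a ray class $A$ modulo $\ff$, pick an integral ideal $\fa \in A^{-1}$ and consider the meromorphic continuation of
\[
L_\fa(s_1,s_2) \coloneqq \sum_{\substack{0 \neq x \in \fa \\ x \equiv 1 \bmod \ff}} x^{-s_1}\,\overline{x}^{\,-s_2}.
\]
Here $\arg \overline{x} = -\arg x$ and $\arg x \in [\theta,\theta+2\pi)$, for $\theta$ the argument of some nonzero element of $\fa$. On the diagonal one recovers the partial zeta function $\zeta(s,A) = w^{-1}\Nm(\fa)^s L_\fa(s,s)$. For a weight $m = k+1 \geq 2$, the enhanced zeta value is
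\begin{equation}\label{eqn:enhanced}
\ezeta_m(A) \coloneqq \frac{(2\pi i)^k}{w\,\Nm(\fa)^k}\, \lim_{h \to 0} \frac{\partial L_\fa}{\partial s_1}(-k+h,-k+h) \in \C/\Q(m).
\end{equation}
It does not depend on $\fa$ or $\theta$ \cite[Section 2]{Sat19}. For $\ff = \mathcal{O}_K$ it is the invariant of Zagier and Gangl, up to normalisation and inverting $A$ \cite[Theorem 2]{Sat19}. Since complex conjugation interchanges the two partial derivatives, we have
\begin{equation}\label{eqn:real-part}
\mathrm{Re}\big((2\pi i)^{-k}\,\ezeta_m(A)\big) = \tfrac{1}{2}\zeta'(-k,A).
\end{equation}
The corresponding imaginary part is the additional information in the enhancement.

\medskip

Let $F \subset \C$ be the ray class field modulo $\ff$, and write $\sigma_B \in \Gal(F/K)$ for the Artin symbol of a ray class $B$. The inclusion of $F$ into $\C$ gives a Beilinson regulator $\reg \colon K_{2m-1}(F)_\Q \to \C/\Q(m)$. Our main result says that the enhanced zeta values, imaginary parts included, come from algebraic $K$-theory:

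\begin{atheorem}\label{thm:main}
For all $K$, $\ff$, and $m \geq 2$, there is a unique collection of elements $\xi_A \in K_{2m-1}(F)_\Q$, indexed by the ray classes modulo $\ff$, such that for all $A$ and $B$
\[
\sigma_B(\xi_A) = \xi_{AB} \qquad \text{and} \qquad \reg(\xi_A) = \ezeta_m(A) \quad \text{in $\C/\Q(m)$}.
\]
These elements form a basis of $K_{2m-1}(F)_\Q$.
\end{atheorem}

The motivation for this statement comes from polylogarithms. Let $\mathcal{B}_m(F)$ be Zagier's $m$th Bloch group \cite{Zag91}, with rational coefficients. Zagier and Gangl lifted the single-valued polylogarithm on it to an \emph{enhanced polylogarithm} $\eLi_m \colon \mathcal{B}_m(F) \to \C/\Q(m)$, which we recall in Section \ref{sec:polylogs}. The following is due to them for ideal classes \cite[Sections 4 and 7]{ZG00}, and to Sato for ray classes \cite[Conjecture 4.1]{Sat19}. We have suppressed nonzero rational factors, which do not affect its truth.

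\begin{conjecture}
There are $\beta_A \in \mathcal{B}_m(F)$ such that $\sigma_B(\beta_A) = \beta_{AB}$ and $\eLi_m(\beta_A) = \ezeta_m(A)$ for all $A$ and $B$.
\end{conjecture}

By work of Beilinson--Deligne and de Jeu there is an injection $\mathcal{B}_m(F) \to K_{2m-1}(F)_\Q$ \cite{BD94,dJ95}. \emph{Zagier's conjecture} for $F$ in weight $m$ is the assertion that it is surjective. Theorem \ref{thm:main} shows that the enhanced conjecture asks for nothing more:

\begin{acorollary}\label{cor:conjecture}
The enhanced polylogarithm conjecture holds for $(K,\ff,m)$ if and only if Zagier's conjecture holds for $F$ in weight $m$. In particular, it holds for all $K$ and $\ff$ when $m \leq 4$.
\end{acorollary}

The case $m=2$ was proven recently by Sato \cite{Sat26}, and to our knowledge the cases $m=3,4$ are new. For $m \geq 5$ we do \emph{not} prove that $\xi_A$ lies in $\mathcal{B}_m(F)$, so in those weights we only reduce the conjecture as stated to that of Zagier. However, Kupers, Rudenko, and Sierra showed that motivic multiple polylogarithms span the motivic Lie coalgebra of a number field \cite{KRS26}. Allowing these, we get an unconditional statement in every weight:

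\begin{acorollary}\label{cor:multiple}
For all $K$, $\ff$, and $m \geq 2$, each $\xi_A$ is a $\Q$-linear combination of motivic multiple polylogarithms of weight $m$ with arguments in $F$. This combination has vanishing cobracket, and its Hodge realisation in $\C/\Q(m)$ is $\ezeta_m(A)$.
\end{acorollary}

\subsection{Proof of Theorem \ref{thm:main}}
There are three ingredients:
\begin{enumerate}[(a)]
\item Beilinson's Eisenstein classes on powers of the universal elliptic curve \cite{Bei86},
\item an Eichler integral $\Phi$ of an Eisenstein series of weight $2m$, whose constant of integration is chosen to make its periods rational, and
\item a formula for $\ezeta_m(A)$ as a derivative of $\Phi$ at a point of complex multiplication.
\end{enumerate}
Both (a) and (b) assign to an elliptic curve $E$ with a torsion point an element of $\mathrm{Sym}^{2k}H^1(E;\Q) \otimes \C/\Q(2k+1)$. The former does so through its regulator and the latter through its Taylor polynomial. They satisfy the same differential equation over the modular curve. Their difference is thus invariant under monodromy, and this forces it to vanish. In this way we obtain the regulator modulo $\Q(2k+1)$ without using an explicit cycle.

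If $E$ has complex multiplication by $K$, then the middle Hodge component of $\mathrm{Sym}^{2k}H^1(E)$ is cut out by an algebraic cycle. Contracting the Eisenstein class with this cycle gives an element of $K_{2m-1}(\Qbar)_\Q$. Its regulator is the middle coefficient of the Taylor polynomial, which is the derivative occurring in (c). The theory of complex multiplication then determines the Galois action.

\subsection{Relation to earlier work}
The use of Eisenstein classes on elliptic curves with complex multiplication goes back to Deninger, who computed their real regulators to prove the weak Beilinson conjecture for Hecke characters of $K$ \cite{Den89,Den90}. Our classes $\xi_A$ generalise those of Sato \cite{Sat26}, from whom we take the contraction with a difference of two graphs of complex multiplications. In weight two he evaluates the regulator using explicit cycles of Doran--Kerr \cite{DK11} and a computation of Bloch--Kerr--Vanhove \cite{BKV15}. He also obtains explicit elements of the Bloch group, which we do not.

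The rationality in (b) is known, see \cite[Section 7]{ZG00} and \cite{Sah24}, and (c) is close to the Fourier expansions in \cite[Section 3]{Sat19}. We prove both in the form that we need, since all constants have to be followed modulo $\Q(m)$.

\medskip

Throughout we fix $k = m-1 \geq 1$ and put $r \coloneqq 2k$. We write $e(t) \coloneqq \exp(2\pi i t)$, and for $\tau$ in the upper half-plane we write $y \coloneqq \mathrm{Im}\,\tau$, $q \coloneqq e(\tau)$, and $E_\tau \coloneqq \C/(\Z+\Z\tau)$. The discriminant of $K$ is $-d$, and $\Qbar$ is the algebraic closure of $\Q$ in $\C$.

\section{Eichler integrals}\label{sec:eichler}

In this section we construct the analytic counterpart of the Eisenstein class and establish its basic properties.

\subsection{The transformation law}
Let $B_j(t)$ denote the Bernoulli polynomials. For $\alpha = (\alpha_1,\alpha_2) \in \Q^2/\Z^2$, represented with $0 \leq \alpha_1,\alpha_2 < 1$, we define
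\[
\Phi_\alpha(\tau) \coloneqq \Psi_\alpha(\tau) - \frac{B_{r+2}(\alpha_2)}{(r+2)!}(2\pi i \tau)^{r+1}
\qquad \text{with} \qquad
\Psi_\alpha(\tau) \coloneqq \sum_{l \in \Z \setminus \{0\}} \frac{e(l\alpha_1+l\alpha_2\tau)}{l^{r+1}\,(1-q^l)}.
\]
For $0 \leq b \leq 1$ the function $e(bt)/(1-e(t))$ is bounded outside any $\epsilon$-neighbourhood of $\Z \subset \C$. The series thus converges absolutely and locally uniformly. Expanding the geometric series, we find for $\alpha = (a,0)$
\begin{equation}\label{eqn:q-expansion}
\Phi_{(a,0)}(\tau) = \zeta(-r-1)\frac{(2\pi i\tau)^{r+1}}{(r+1)!} + \Li_{r+1}(e(a)) + \sum_{l,n \geq 1}\frac{e(la)+e(-la)}{l^{r+1}}\,q^{ln}.
\end{equation}
Its $(r+1)$st derivative is $(2\pi i)^{r+1}G_a(\tau)$, for the Eisenstein series
\[
G_a(\tau) \coloneqq \zeta(-r-1) + \sum_{l,n \geq 1} n^{r+1}\big(e(la)+e(-la)\big)\,q^{ln}.
\]

\begin{lemma}\label{lem:transformation}\,
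\begin{enumerate}[(i)]
\item For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d' \end{smallmatrix}\right) \in \SL_2(\Z)$ put $\alpha\gamma \coloneqq (d'\alpha_1+b\alpha_2,\,c\alpha_1+a\alpha_2)$. Then
\[
(c\tau+d')^r\,\Phi_\alpha(\gamma\tau) - \Phi_{\alpha\gamma}(\tau)
\]
is a polynomial in $\tau$ of degree at most $r$ with coefficients in $\Q(r+1)$.
\item For $N \geq 1$ we have $\sum_{N\beta = \alpha}\Phi_\beta = N^{-r}\Phi_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices that satisfy (i) for all $\alpha$ form a subgroup, so it suffices to treat two generators. For $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ the claim follows from $\Psi_\alpha(\tau+1) = \Psi_{(\alpha_1+\alpha_2,\alpha_2)}(\tau)$.

For $\gamma = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ we use Siegel's method \cite{Sie54}. Put $\beta \coloneqq \alpha\gamma$, so that $\alpha = (-\beta_2,\beta_1)$, and consider
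\[
g(t) \coloneqq \frac{1}{t^{r+1}} \cdot \frac{e(\beta_1 t)}{1-e(t)} \cdot \frac{e(\beta_2\tau t)}{1-e(\tau t)}.
\]
There are arbitrarily large circles around $0$ which stay a fixed distance away from the poles. On these $g = O(|t|^{-r-1})$, so the residues of $g$ sum to zero. Those at the nonzero integers add up to $-(2\pi i)^{-1}\Psi_\beta(\tau)$. As $r$ is even, those at the points $-l/\tau$ with $l \neq 0$ add up to $(2\pi i)^{-1}\tau^r\Psi_\alpha(-1/\tau)$. Computing the residue at $0$ from the generating series of the Bernoulli polynomials, we get
\[
\tau^r\Psi_\alpha(-1/\tau) - \Psi_\beta(\tau) = -(2\pi i)^{r+1}\sum_{j=0}^{r+2}\frac{B_{r+2-j}(\beta_1)\,B_j(\beta_2)}{(r+2-j)!\,j!}\,\tau^{j-1}.
\]
Replacing $\Psi$ by $\Phi$ on the left removes exactly the terms $j=0$ and $j=r+2$ on the right. This proves (i).

For (ii), the elements $\beta$ are $((\alpha_1+u)/N,(\alpha_2+v)/N)$ with $0 \leq u,v < N$. In $\sum_\beta\Psi_\beta$, summing over $u$ restricts to $l = Nl'$ and contributes a factor $N$. Summing over $v$ then replaces the denominator $1-q^{Nl'}$ by $1-q^{l'}$, which gives $N^{-r}\Psi_\alpha$. For the remaining terms use $\sum_v B_{r+2}((\alpha_2+v)/N) = N^{-r-1}B_{r+2}(\alpha_2)$.
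\end{proof}

\subsection{Taylor polynomials}
For a complex elliptic curve $E$, let
\[
S(E) \subset H^1(E;\Q)^{\otimes r} \subset H^r(E^r;\Q)
\]
be the subspace of symmetric tensors. By restricting multilinear forms to the diagonal, we identify it with the homogeneous polynomial functions of degree $r$ on $H_1(E;\Q)$. Writing elements of $H_1(E_\tau;\Q) = \Q+\Q\tau$ as $X+\tau Y$, we obtain $S(E_\tau) = \Q[X,Y]_r$. For example, the class of $dz_1 \wedge \cdots \wedge dz_r$ corresponds to $(X+\tau Y)^r$.

If $f$ is holomorphic near $\tau$, we set
\[
T_\tau f \coloneqq \sum_{j=0}^r \frac{(-1)^j}{j!}f^{(j)}(\tau)\,(X+\tau Y)^j\,Y^{r-j}.
\]
This is the unique $p \in \C[X,Y]_r$ such that $f(t)-p(-t,1)$ vanishes to order at least $r+1$ at $t=\tau$. Differentiating in $\tau$ gives a telescoping sum, so
\begin{equation}\label{eqn:taylor-derivative}
\frac{d}{d\tau}\,T_\tau f = \frac{f^{(r+1)}(\tau)}{r!}\,(X+\tau Y)^r.
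\end{equation}

\begin{proposition}\label{prop:nu}
One can assign to every complex elliptic curve $E$ with a torsion point $P$ an element $\nu(E,P) \in S(E) \otimes \C/\Q(r+1)$, compatibly with isomorphisms of such pairs, so that $\nu(E_\tau,\alpha_1+\alpha_2\tau)$ is the class of $T_\tau\Phi_\alpha$. It satisfies
\[
\sum_{NQ=P}\nu(E,Q) = N^{-r}\,\nu(E,P).
\]
\end{proposition}

\begin{proof}
Every isomorphism between curves of the form $E_\tau$ is the map $E_{\gamma\tau} \to E_\tau$ given by multiplication by $c\tau+d'$, for some $\gamma$ as in Lemma \ref{lem:transformation}. It sends the point with coordinates $\alpha$ to that with coordinates $\alpha\gamma$. It transports $p' \in S(E_{\gamma\tau}) \otimes \C$ to $p(X,Y) = p'(aX-bY,-cX+d'Y)$, and hence
\[
p(-t,1) = (ct+d')^r\,p'(-\gamma t,1).
\]
For $p' = T_{\gamma\tau}\Phi_\alpha$, the characterisation of $T_\tau$ shows that $p$ is $T_\tau$ applied to the function $(ct+d')^r\Phi_\alpha(\gamma t)$. By Lemma \ref{lem:transformation} (i) this agrees with $T_\tau\Phi_{\alpha\gamma}$ modulo $\Q[X,Y]_r \otimes \Q(r+1)$. Thus $\nu$ is well-defined. The last claim is Lemma \ref{lem:transformation} (ii).
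\end{proof}

\subsection{The middle coefficient}
We may also expand $T_\tau f$ in the variables $z \coloneqq X+\tau Y$ and $\overline{z} \coloneqq X+\overline{\tau}Y$. The coefficient of interest to us is given by the operator
\[
Df(\tau) \coloneqq \sum_{j=0}^k \binom{2k-j}{k}\frac{(-2iy)^j}{j!}\,f^{(j)}(\tau).
\]

\begin{lemma}\label{lem:middle}\,
\begin{enumerate}[(i)]
\item The coefficient of $z^k\overline{z}^k$ in $T_\tau f$ is $(2y)^{-2k}Df(\tau)$.
\item If $\tau \in K$ and $f \in \Q[t]$ has degree at most $r$, then $Df(\tau) \in \Q$.
\item If $\tau \in K$ and $f(t) = t^{r+1}$, then $Df(\tau) \equiv iy\,(2y)^{2k}$ modulo $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), substitute $Y = (z-\overline{z})/(2iy)$. The coefficient of $z^{k-j}\overline{z}^k$ in $Y^{2k-j}$ is $(-1)^k\binom{2k-j}{k}(2iy)^{j-2k}$, and $(-1)^k(2iy)^{-2k} = (2y)^{-2k}$.

In (ii) the polynomial $T_\tau f$ has rational coefficients in $X$ and $Y$, so its coefficient of $z^k\overline{z}^k$ is real. By (i) so is $Df(\tau)$. It also lies in $K$, since $2iy = \tau-\overline{\tau}$ does.

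By (ii), in (iii) we may replace $f$ by any monic rational polynomial of degree $r+1$. We take $(t-\mathrm{Re}\,\tau)(t-\tau)^k(t-\overline{\tau})^k$. Then only the term $j=k$ contributes, and it equals $(-2iy)^k \cdot iy \cdot (2iy)^k$.
\end{proof}

\section{Eisenstein classes}\label{sec:eisenstein}

In this section we show that $\nu(E,P)$ is a regulator, and extract from it an element of $K_{2m-1}(\Qbar)_\Q$ when $E$ has complex multiplication.

\subsection{Recollection of the work of Beilinson}
We refer to \cite{DS91} for motivic cohomology $\HM$, Deligne cohomology $\HD$, and the regulator between them. The latter commutes with pullback and proper pushforward. We identify $K_{2m-1}(F)_\Q$ with $\HM^1(F,\Q(m))$, and this is the subspace of $\Gal(\Qbar/F)$-invariants in $\HM^1(\Qbar,\Q(m))$.

If $V$ is a smooth projective variety over $\Qbar$ of dimension at most $r$, then step $r+1$ of the Hodge filtration on its cohomology vanishes. The regulator therefore takes the form
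\[
\reg \colon \HM^{r+1}(V,\Q(r+1)) \lra \HD^{r+1}(V(\C),\Q(r+1)) = H^r(V(\C);\Q) \otimes \C/\Q(r+1).
\]

For $N \geq 5$ let $Y_1(N)$ be the modular curve over $\Q$ classifying elliptic curves with a point of exact order $N$, uniformised by $\tau \mapsto (E_\tau,1/N)$. Let $\mathscr{E}^r \to Y_1(N)$ be the $r$-fold fibre power of the universal curve. The group $\{\pm 1\}^r \rtimes \mathfrak{S}_r$ acts on $\mathscr{E}^r$, and we let $\varepsilon$ be the character by which it acts on $dz_1 \wedge \cdots \wedge dz_r$. The $\varepsilon$-eigenspace in the cohomology of a fibre $E^r$ is $S(E)$.

The following is due to Beilinson \cite{Bei86}. See \cite[Section 4]{KLZ20} for the formulation on $Y_1(N)$ and for the $q$-expansion.

\begin{theorem}[Beilinson]\label{thm:beilinson}
There is a class $\Eis_N$ in the $\varepsilon$-eigenspace of $\HM^{r+1}(\mathscr{E}^r,\Q(r+1))$ whose de Rham realisation is a nonzero rational multiple of the holomorphic form
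\[
(2\pi i)^{r+1}\,G_{1/N}(\tau)\,d\tau \wedge dz_1 \wedge \cdots \wedge dz_r.
\]
\end{theorem}

\subsection{The regulator of the Eisenstein class}
It is crucial for us that the next result is an equality modulo $\Q(r+1)$, rather than modulo $\R(r+1)$.

\begin{theorem}\label{thm:regulator}
One can assign to every elliptic curve $E$ over $\Qbar$ with a torsion point $P$ a class $\eta(E,P) \in \HM^{r+1}(E^r,\Q(r+1))$ such that
\begin{enumerate}[(i)]
\item $\eta$ is compatible with isomorphisms of pairs and with conjugation by $\Gal(\Qbar/\Q)$,
\item $\reg\,\eta(E,P) = \nu(E,P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The argument has three steps. In the first two we fix $N \geq 5$.

\medskip

\noindent\textbf{Step 1.} We derive a differential equation. Let $\omega$ be the holomorphic form realising $\Eis_N$. Let
\[
\rho(\tau) \in \Q[X,Y]_r \otimes \C/\Q(r+1)
\]
be the restriction of the Deligne class of $\Eis_N$ to the fibre $E_\tau^r$. Let $W \subset \mathscr{E}^r(\C)$ be the preimage of a small open disc in $Y_1(N)(\C)$, and consider the exact sequence for analytic Deligne cohomology
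\[
H^r(W,\Omega^{\leq r}_W) \lra \HD^{r+1}(W,\Q(r+1)) \lra H^{r+1}(W;\Q(r+1)).
\]
The image of $\Eis_N$ on the right is the class of $\omega$. This is zero, because $W$ deformation retracts onto a fibre and $\omega$ restricts to zero there. Hence $\Eis_N$ comes from the left term.

An element of that term is represented by a smooth $r$-form $\vartheta$ with $d\vartheta$ of type $(r+1,0)$. For a lift of $\Eis_N$ we have $d\vartheta = \pm\omega$, with a sign that only depends on conventions. After projecting $\vartheta$ to the $\varepsilon$-eigenspace, its restrictions to the fibres give a local lift $\widetilde{\rho}$ of $\rho$ to $\C[X,Y]_r$. By Stokes' theorem, the differential of the period of $\vartheta$ over a locally constant family of cycles is the integral of $d\vartheta$ along that family. So $\widetilde{\rho}$ is holomorphic, and after rescaling $\Eis_N$ by a nonzero rational number we have
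\[
\frac{d\widetilde{\rho}}{d\tau} = \frac{(2\pi i)^{r+1}}{r!}\,G_{1/N}(\tau)\,(X+\tau Y)^r.
\]

\medskip

\noindent\textbf{Step 2.} We show that $\rho(\tau) = \nu(E_\tau,1/N)$. By \eqref{eqn:taylor-derivative}, the function $T_\tau\Phi_{(1/N,0)}$ satisfies the same differential equation as $\widetilde{\rho}$. Thus
\[
\rho(\tau)-\nu(E_\tau,1/N) \in \Q[X,Y]_r \otimes \C/\Q(r+1)
\]
is locally constant, and hence constant, on the upper half-plane. Both terms are compatible with isomorphisms of pairs: the first by construction and the second by Proposition \ref{prop:nu}. This constant is therefore invariant under $\Gamma_1(N)$.

Now $\C/\Q(r+1)$ is a $\Q$-vector space with trivial action, so the space of invariants is
\[
\Q[X,Y]_r^{\Gamma_1(N)} \otimes \C/\Q(r+1).
\]
The group $\Gamma_1(N)$ contains nontrivial upper and lower unipotent matrices, so an invariant polynomial is a multiple of both $X^r$ and $Y^r$. As $r>0$, it is zero.

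\medskip

\noindent\textbf{Step 3.} We define $\eta$. If $P$ has order $N \geq 5$, let $\eta(E,P)$ be the restriction of the rescaled class $\Eis_N$ to the fibre over $(E,P) \in Y_1(N)(\Qbar)$. Then (i) holds because $\Eis_N$ is defined over $\Q$, and (ii) holds by Step 2.

If $P$ has order at most $4$, then $13P = P$ and all other solutions of $13Q = P$ have order divisible by $13$. We set
\[
\eta(E,P) \coloneqq \frac{1}{13^{-r}-1}\sum_{\substack{13Q=P \\ Q \neq P}}\eta(E,Q).
\]
This still satisfies (i), and it satisfies (ii) by the last part of Proposition \ref{prop:nu}.
\end{proof}

\subsection{Contracting with complex multiplication}
Suppose now that $E$ has complex multiplication by $\mathcal{O}_K$, normalised so that it acts on the Lie algebra through the inclusion $K \subset \Qbar$. Put $\kappa \coloneqq i\sqrt{d} \in \mathcal{O}_K$. For $u \in \{\pm 1\}^k$ consider the map
\begin{align*}
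\iota_u \colon E^k &\lra E^{2k} \\
(z_1,\dots,z_k) &\longmapsto (z_1,u_1\kappa z_1,\dots,z_k,u_k\kappa z_k),
\end{align*}
and let $p \colon E^k \to \mathrm{Spec}\,\Qbar$ be the structure map. Pushforward along $p$ lowers the degree by $2k$ and the twist by $k$, so we can make the following definition:

\begin{definition}\label{def:xi}
For a torsion point $P$ of $E$, we set
\[
\xi(E,P) \coloneqq \sum_{u \in \{\pm 1\}^k} u_1 \cdots u_k\; p_*\iota_u^*\,\eta(E,P) \in \HM^1(\Qbar,\Q(m)).
\]
\end{definition}

\begin{proposition}\label{prop:contraction}\,
\begin{enumerate}[(i)]
\item The element $\xi(E,P)$ only depends on the isomorphism class of $(E,P)$, and for $\sigma \in \Gal(\Qbar/K)$ we have $\sigma\,\xi(E,P) = \xi(E^\sigma,P^\sigma)$.
\item If $(E(\C),P) \cong (E_\tau,\alpha_1+\alpha_2\tau)$, then with a sign that only depends on $k$,
\[
\reg\,\xi(E,P) = \pm\,2^k\binom{2k}{k}^{-1}\Big(\frac{\sqrt{d}}{y}\Big)^k\,\frac{D\Phi_\alpha(\tau)}{(2\pi i)^k} \qquad \text{in $\C/\Q(m)$}.
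\]
\end{enumerate}
\end{proposition}

\begin{proof}
Isomorphisms preserve the normalised action of $\mathcal{O}_K$, and so does conjugation by an automorphism that fixes $K$. Part (i) thus follows from Theorem \ref{thm:regulator} (i).

On Deligne cohomology, $p_*$ is given up to sign by $(2\pi i)^{-k}\int_{E^k}$. By Theorem \ref{thm:regulator} (ii), for part (ii) we must evaluate the functional $\sum_u u_1 \cdots u_k\int_{E^k}\iota_u^*$ on $T_\tau\Phi_\alpha$. On $H^1(E;\C)^{\otimes 2k}$ this functional is the $k$th tensor power of the pairing
\[
\langle \phi,\phi' \rangle \coloneqq 2\int_E \phi \wedge \kappa^*\phi'.
\]
Since $\int_E dz \wedge d\overline{z} = -2iy$, we have
\[
\langle dz,d\overline{z} \rangle = \langle d\overline{z},dz \rangle = -4\sqrt{d}\,y \qquad \text{and} \qquad \langle dz,dz \rangle = \langle d\overline{z},d\overline{z} \rangle = 0.
\]
So the functional vanishes on the monomials $z^j\overline{z}^{r-j}$ with $j \neq k$. The symmetric tensor corresponding to $z^k\overline{z}^k$ is the average of the $\binom{2k}{k}$ words containing $k$ copies each of $dz$ and $d\overline{z}$. Exactly $2^k$ of these contribute, so the value on $z^k\overline{z}^k$ is $\binom{2k}{k}^{-1}(-8\sqrt{d}\,y)^k$. Now apply Lemma \ref{lem:middle} (i).
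\end{proof}

\section{Enhanced zeta values and the proof of Theorem \ref{thm:main}}\label{sec:zeta}

The goal of this section is to find the quantity $D\Phi_\alpha(\tau)$ in the derivative \eqref{eqn:enhanced}, and to combine this with Proposition \ref{prop:contraction}.

\subsection{Recollection of a Fourier expansion}
The following facts are taken from \cite[Section 7.2]{Miy89}. Write $s \coloneqq s_1+s_2$. For $u \in \R$, $v>0$, and $\mathrm{Re}\,s$ large, we have with principal branches
\begin{equation}\label{eqn:fourier}
\sum_{j \in \Z}(u+iv+j)^{-s_1}(u-iv+j)^{-s_2} = i^{s_2-s_1}\sum_{l \in \Z}c_l(v;s_1,s_2)\,e(lu).
\end{equation}
The coefficients satisfy $c_{-l}(v;s_1,s_2) = c_l(v;s_2,s_1)$ and are given by
\begin{align*}
c_0 &= 2\pi\,(2v)^{1-s}\,\frac{\Gamma(s-1)}{\Gamma(s_1)\Gamma(s_2)}, \\
c_l &= \frac{(2\pi)^{s_1}\,l^{s_1-1}}{\Gamma(s_1)\,(2v)^{s_2}}\,e^{-2\pi lv}\,U(4\pi lv;s_1,s_2) \qquad \text{for $l>0$},
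\end{align*}
where
\[
U(t;s_1,s_2) \coloneqq \frac{t^{s_2}}{\Gamma(s_2)}\int_0^\infty e^{-tx}(1+x)^{s_1-1}x^{s_2-1}\,dx.
\]
The function $U$ extends to an entire function of $(s_1,s_2)$. On each compact subset of $\C^2$ it is bounded by $C(1+t^{-C})$ for some constant $C$.

At $s_2=-k$, the functional $f \mapsto \Gamma(s_2)^{-1}\int_0^\infty f(x)x^{s_2-1}dx$ becomes $f \mapsto (-1)^kf^{(k)}(0)$. The Leibniz rule therefore gives
\begin{equation}\label{eqn:U}
U(t;-k,-k) = k!\sum_{j=0}^k\binom{2k-j}{k}\frac{t^{j-k}}{j!}.
\end{equation}

\subsection{A formula for the enhanced zeta value}
For rational $0 \leq a<1$, let $L(s_1,s_2)$ be the meromorphic continuation of the sum of $x^{-s_1}\overline{x}^{\,-s_2}$ over all nonzero $x \in a+\Z+\Z\tau$, where $\arg x \in [0,2\pi)$.

\begin{proposition}\label{prop:limit}
We have $\lim_{h \to 0}L(-k+h,-k+h) = 0$. If $\tau \in K$, then
\[
\lim_{h \to 0}\frac{\partial L}{\partial s_1}(-k+h,-k+h) \equiv \frac{(k!)^2}{(2\pi i)^{2k}}\,D\Phi_{(a,0)}(\tau) \mod \Q(1).
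\]
\end{proposition}

\begin{proof}
Write $\zeta_{\pm a}(s)$ for the sum of $x^{-s}$ over the positive elements of $\pm a+\Z$. We split $L$ according to whether $\arg x$ lies in $[0,\pi)$ or in $[\pi,2\pi)$, and replace $x$ by $-x$ in the second case. Applying \eqref{eqn:fourier} to each horizontal row of points, we get
\[
L = M_a+e^{-\pi i(s_1-s_2)}M_{-a},
\]
where
\[
M_{\pm a} \coloneqq \zeta_{\pm a}(s)+i^{s_2-s_1}\sum_{n \geq 1}\sum_{l \in \Z}c_l(ny;s_1,s_2)\,e(\pm la+ln\,\mathrm{Re}\,\tau).
\]
We will match the three kinds of terms in this expression with the three terms of \eqref{eqn:q-expansion}. Along the way we will see that each kind tends to zero on the diagonal, which proves the first claim.

\medskip

\noindent\textbf{Step 1.} We start with the terms with $l \neq 0$. By the bound on $U$, their sum converges locally uniformly on $\C^2$ and may be differentiated termwise. Each $c_l$ vanishes at $(-k,-k)$, so the derivatives of the factors $i^{s_2-s_1}$ and $e^{-\pi i(s_1-s_2)}$ do not contribute. For $l<0$ the coefficient $c_l$ is divisible by $\Gamma(s_2)^{-1}$, so its $s_1$-derivative vanishes there too.

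For $l>0$ we use \eqref{eqn:U} and that $1/\Gamma$ has derivative $(-1)^kk!$ at $-k$. This gives
\[
\frac{\partial c_l}{\partial s_1}(ny;-k,-k) = \frac{(k!)^2}{(2\pi i)^{2k}}\cdot\frac{e^{-2\pi lny}}{l^{r+1}}\sum_{j=0}^k\binom{2k-j}{k}\frac{(4\pi lny)^j}{j!}.
\]
On the other hand, $(-2iy)^j$ times the $j$th derivative of $q^{ln}$ is $(4\pi lny)^jq^{ln}$. So the total contribution is $(k!)^2(2\pi i)^{-2k}D$ applied to the double sum in \eqref{eqn:q-expansion}.

\medskip

\noindent\textbf{Step 2.} The terms with $l=0$ add up to
\[
\big(1+e^{-\pi i(s_1-s_2)}\big)\,i^{s_2-s_1}\,2\pi\,(2y)^{1-s}\,\zeta(s-1)\,\frac{\Gamma(s-1)}{\Gamma(s_1)\Gamma(s_2)}.
\]
Put $s_j = -k+h_j$. The residue of $\Gamma$ at $-r-1$ is $-1/(r+1)!$. Hence this expression is the product of $h_1h_2/(h_1+h_2)$ with a function that is holomorphic at the origin and has the value
\[
-4\pi\,(2y)^{r+1}\,\zeta(-r-1)\,\frac{(k!)^2}{(r+1)!}
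\]
there. On the diagonal $h_1h_2/(h_1+h_2)$ tends to zero, while its $h_1$-derivative equals $1/4$. The contribution is therefore
\[
\frac{(k!)^2\,\zeta(-r-1)}{(r+1)!} \cdot 2\pi i \cdot iy\,(2y)^{2k}.
\]
By Lemma \ref{lem:middle} (iii), this is congruent modulo $\Q(1)$ to $(k!)^2(2\pi i)^{-2k}D$ applied to the first term of \eqref{eqn:q-expansion}.

\medskip

\noindent\textbf{Step 3.} We are left with $\zeta_a(s)+e^{-\pi i(s_1-s_2)}\zeta_{-a}(s)$. Differentiating the exponential gives $-\pi i\,\zeta_{-a}(-r)$, which lies in $\Q(1)$. For the rest we use Hurwitz's formula
\[
\zeta_a(s)+\zeta_{-a}(s) = 2\,\Gamma(1-s)\,(2\pi)^{s-1}\sin(\pi s/2)\,\big(\Li_{1-s}(e(a))+\Li_{1-s}(e(-a))\big).
\]
This vanishes at $s=-r$, and its derivative there is
\[
\frac{(2k)!}{(2\pi i)^{2k}} \cdot \frac{\Li_{r+1}(e(a))+\Li_{r+1}(e(-a))}{2}.
\]
The difference of the two polylogarithms is $-(2\pi i)^{r+1}B_{r+1}(a)/(r+1)! \in \Q(r+1)$. So modulo $\Q(1)$ the contribution is $(2k)!\,(2\pi i)^{-2k}\,\Li_{r+1}(e(a))$. Since $(k!)^2D$ multiplies constants by $(2k)!$, this accounts for the middle term of \eqref{eqn:q-expansion}.
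\end{proof}

\begin{remark}
For $k=1$ we have $D\Phi = 2\Phi+(\overline{\tau}-\tau)\Phi'$, and Proposition \ref{prop:limit} recovers the formula obtained in \cite[Section 2]{Sat26}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Given a ray class $A$, pick an integral ideal $\fa \in A^{-1}$ and an element $x_0 \in \fa$ with $x_0 \equiv 1$ modulo $\ff$. The sum defining $L_\fa$ then runs over the nonzero elements of $x_0+\fa\ff$. The pair $(\C/\fa\ff,x_0)$ has a model $(E_A,P_A)$ over $\Qbar$, whose isomorphism class only depends on $A$. We define
\[
\xi_A \coloneqq \pm\,\frac{(2k)!\,\Nm(\ff)^k}{4^k\,w}\;\xi(E_A,P_A),
\]
with the sign of Proposition \ref{prop:contraction} (ii), and verify the assertions in turn.

\medskip

\noindent\textbf{Step 1.} We determine the Galois action. Suppose that $\sigma \in \Gal(\Qbar/K)$ restricts to $\sigma_B$ on $F$. Then $\sigma$ acts on the maximal abelian extension of $K$ as the Artin symbol of an id\`ele which is congruent to $1$ modulo $\ff$ and whose associated ideal $\fb$ lies in $B$.

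The main theorem of complex multiplication \cite[Theorem 5.4]{Shi71} says that conjugating by $\sigma$ amounts to multiplying both the lattice and the torsion point by the inverse of this id\`ele. Thus $(E_A^\sigma,P_A^\sigma)$ is isomorphic to $\C/\fa\fb^{-1}\ff$ with the class of an element of $\fa\fb^{-1}$ congruent to $1$ modulo $\ff$. As $\fa\fb^{-1} \in (AB)^{-1}$, this pair is $(E_{AB},P_{AB})$.

By Proposition \ref{prop:contraction} (i) we get $\sigma(\xi_A) = \xi_{AB}$. Taking $B$ trivial shows that $\xi_A$ is invariant under $\Gal(\Qbar/F)$, so it lies in $K_{2m-1}(F)_\Q$.

\medskip

\noindent\textbf{Step 2.} We compute the regulator. Every element of $K$ is a rational multiple of a primitive vector of $\fa\ff$. So we can write
\[
x_0+\fa\ff = \mu\,(a+\Z+\Z\tau)
\]
with $\mu \in \fa\ff$, with $\tau \in K$ in the upper half-plane, and with $0 \leq a<1$ rational. Then $(E_A(\C),P_A) \cong (E_\tau,a)$, and comparing covolumes gives $|\mu|^2y = \tfrac{1}{2}\Nm(\fa)\Nm(\ff)\sqrt{d}$.

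Taking $\theta = \arg\mu$, we have $L_\fa = \mu^{-s_1}\overline{\mu}^{\,-s_2}L$. By the first part of Proposition \ref{prop:limit}, the derivative of the factor $\mu^{-s_1}$ does not contribute to the limit \eqref{eqn:enhanced}. Since $|\mu|^2$ is rational, the second part gives
\[
\ezeta_m(A) = \frac{|\mu|^{2k}\,(k!)^2}{w\,\Nm(\fa)^k} \cdot \frac{D\Phi_{(a,0)}(\tau)}{(2\pi i)^k}
= \frac{\Nm(\ff)^k\,(k!)^2}{2^k\,w}\Big(\frac{\sqrt{d}}{y}\Big)^k\,\frac{D\Phi_{(a,0)}(\tau)}{(2\pi i)^k}
\]
in $\C/\Q(m)$. By Proposition \ref{prop:contraction} (ii) the right side is $\reg(\xi_A)$.

\medskip

\noindent\textbf{Step 3.} We prove that the $\xi_A$ form a basis and are unique. Let $n = [F:K]$ be the number of ray classes, and consider the linear map
\begin{align*}
R \colon K_{2m-1}(F)_\Q &\lra \R^n \\
\xi &\longmapsto \Big(\mathrm{Re}\big((2\pi i)^{-k}\,\reg(\sigma_B\xi)\big)\Big)_B.
\end{align*}
By the previous steps and \eqref{eqn:real-part}, we have $R(\xi_A) = (\tfrac{1}{2}\zeta'(-k,AB))_B$. The determinant of the matrix $(\zeta'(-k,AB))_{A,B}$ is up to sign the product of the numbers $L'_\ff(-k,\chi)$. Here $\chi$ runs over the characters of the ray class group and $L_\ff(s,\chi) = \sum_A\chi(A)\zeta(s,A)$.

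The primitive $L$-function of $\chi$ has a simple zero at $s=-k$, by its functional equation and the convergence of the Euler product at $k+1$. It differs from $L_\ff(s,\chi)$ by factors $1-\chi(\mathfrak{p})\Nm(\mathfrak{p})^{-s}$, and these do not vanish at $s=-k$. So the determinant is nonzero and the vectors $R(\xi_A)$ are linearly independent.

The field $F$ is totally imaginary of degree $2n$, so $K_{2m-1}(F)_\Q$ has dimension $n$ by Borel's theorem \cite{Bor74}. We conclude that the $\xi_A$ are a basis and that $R$ is injective. The two conditions in Theorem \ref{thm:main} determine $R(\xi_A)$, and hence they determine $\xi_A$. \qed

\section{Polylogarithms and the proofs of Corollaries \ref{cor:conjecture} and \ref{cor:multiple}}\label{sec:polylogs}

To pass from Theorem \ref{thm:main} to its corollaries we need that the enhanced polylogarithm computes the regulator. This is implicit in \cite{BD94}, and it is verified for $m=2$ in \cite{Sat26}. We include an argument for all $m$.

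\subsection{Recollection of Bloch groups}
Let $\LM(F)$ and $\LH$ be the graded Lie coalgebras of the Tannakian categories of mixed Tate motives over $F$ and of rational mixed Hodge--Tate structures. Their cobrackets $\delta$ have kernels $K_{2m-1}(F)_\Q$ and $\C/\Q(m)$ in weight $m$. Hodge realisation is a map $\LM(F) \to \LH$, and we normalise the identifications of these kernels so that it restricts to $\reg$ \cite[Sections 1 and 2]{DG05}.

For $x \in F \setminus \{0,1\}$ there are motivic polylogarithms $\Li^{\mathrm{MTM}}_j(x) \in \LM_j(F)$. They satisfy $\Li^{\mathrm{MTM}}_1(x) = -(1-x) \in F^\times_\Q$ and $\delta\,\Li^{\mathrm{MTM}}_j(x) = \pm\,\Li^{\mathrm{MTM}}_{j-1}(x) \wedge (x)$.

Zagier's group is $\mathcal{B}_m(F) = \mathcal{A}_m/\mathcal{C}_m$, for subspaces $\mathcal{C}_m \subseteq \mathcal{A}_m \subseteq \Q[F \setminus \{0,1\}]$ defined inductively. A sum $\sum n_i[x_i]$ lies in $\mathcal{A}_2$ if $\sum n_i\,(1-x_i) \wedge (x_i) = 0$. For $m>2$ it lies in $\mathcal{A}_m$ if $\sum n_i\,[x_i] \otimes (x_i) \in \mathcal{C}_{m-1} \otimes F^\times_\Q$. It lies in $\mathcal{C}_m$ if moreover the single-valued $m$th polylogarithm vanishes on it under every embedding of $F$. We use the following two results:

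\begin{theorem}[Beilinson--Deligne \cite{BD94}, de Jeu \cite{dJ95}]\label{thm:bd}
The map $[x] \mapsto \Li^{\mathrm{MTM}}_m(x)$ induces an injection $\varphi_m \colon \mathcal{B}_m(F) \to K_{2m-1}(F)_\Q$, natural in $F$.
\end{theorem}

\begin{theorem}[Suslin \cite{Sus91}, Goncharov \cite{Gon95}, Goncharov--Rudenko \cite{GR18}]\label{thm:low-weight}
For $m=2,3,4$ respectively, $\varphi_m$ is an isomorphism for every number field.
\end{theorem}

\subsection{The enhanced polylogarithm}
To a tuple $(\ell,\lambda_1,\dots,\lambda_m) \in \C^{m+1}$ we associate the endomorphism $N$ of $\C\{e_0,\dots,e_m\}$ given by
\[
Ne_0 = \lambda_1e_1+\cdots+\lambda_me_m, \qquad Ne_j = \ell\,e_{j+1} \quad \text{for $1 \leq j<m$}, \qquad Ne_m = 0.
\]
This determines a mixed Hodge--Tate structure, in which $e_j$ has type $(-j,-j)$ and the rational structure is spanned by the vectors $(2\pi i)^j\exp(N)e_j$. Now let $x \in \C \setminus \{0,1\}$ and take
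\[
\ell = \log x \qquad \text{and} \qquad \lambda_j = \sum_{t=0}^{j-1}\frac{B_t(0)}{t!}\,(\log x)^t\,\Li_{j-t}(x),
\]
all continued along the same path. Then $\exp(N)e_0 = e_0+\sum_j\Li_j(x)e_j$, and we obtain the polylogarithmic Hodge structure at $x$. It does not depend on the path, and with framing $(e_0,e_m)$ it is the Hodge realisation of $\Li^{\mathrm{MTM}}_m(x)$ \cite{BD94}. We call any tuple that yields this rational structure a \emph{branch} at $x$.

\begin{definition}\label{def:lift}
A \emph{lift} of $\beta \in \mathcal{A}_m$ is an expression $\beta = \sum_i n_i[x_i]$, with repetitions allowed, together with a branch $(\ell_i,\lambda_{i,1},\dots,\lambda_{i,m})$ at each $x_i$. It must satisfy
\[
\sum_i n_i\,(\lambda_{i,1} \wedge \ell_i) \otimes \ell_i^{\otimes (m-2)} = 0
\qquad \text{and} \qquad
\sum_i n_i\,\lambda_{i,j} \otimes \ell_i^{\otimes (m-j)} = 0 \quad \text{for $2 \leq j<m$},
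\]
where all products are over $\Q$. The \emph{enhanced polylogarithm} is
\[
\eLi_m(\beta) \coloneqq \sum_i n_i\,\lambda_{i,m} \in \C/\Q(m).
\]
\end{definition}

This is the procedure of \cite[Section 4]{ZG00}: one adjusts the branches until all sums of lower weight vanish exactly, and then evaluates in weight $m$. Some conventions add to $\lambda_m$ rational multiples of the products $\lambda_j\ell^{m-j}$ with $2 \leq j<m$, but these sum to zero on a lift.

\begin{proposition}\label{prop:enhanced}
Every $\beta \in \mathcal{A}_m$ has a lift. For any lift we have $\eLi_m(\beta) = \pm\,\reg(\varphi_m\beta)$, with a sign that only depends on conventions.
\end{proposition}

\begin{proof}
The Tannakian group of mixed Hodge--Tate structures is an extension of $\mathbb{G}_m$ by a pro-unipotent group. So the weight filtrations admit rational splittings that are compatible with morphisms and tensor products. Fix such splittings.

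They single out a branch at each $x$, because the substructure spanned by $e_1,\dots,e_m$ is a Tate twist of a symmetric power of the Kummer structure of $x$. For these branches, $\lambda_j$ is a $\Q$-linear function of the class of the $j$th polylogarithm in $\LH_j$. Likewise $\ell$ is obtained by applying the function in weight one to the class of $x$. Applying these functions to the iterated cobrackets of $\varphi_m\beta$, all of which vanish, gives the conditions of Definition \ref{def:lift}.

For the second claim, consider the category of finite-dimensional graded $\Q$-vector spaces $V$ equipped with an endomorphism $N$ of $V \otimes \C$ that strictly raises degrees. On a tensor product we use $N \otimes 1+1 \otimes N$. This category is Tannakian. Its Hopf algebra is the shuffle algebra on the graded $\Q$-vector space with one copy of $\C$ in each positive degree. Its Lie coalgebra $\mathfrak{c}$ is thus the space of nonempty words modulo shuffle products.

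The construction preceding Definition \ref{def:lift} defines a tensor functor from this category to mixed Hodge--Tate structures, and so a map $\mathfrak{c} \to \LH$. Up to sign, this sends the one-letter word $t \in \C$ of degree $m$ to the class of $t$ in $\C/\Q(m)$.

A branch, with framing $(e_0,e_m)$, represents the sum of words $\sum_{j=1}^m\lambda_j \otimes \ell^{\otimes (m-j)}$ in $\mathfrak{c}$. Here $\lambda_j$ has degree $j$ and $\ell$ has degree one. For a given lift, $\reg(\varphi_m\beta)$ is therefore the image of
\[
\sum_{j=1}^m\sum_i n_i\,\lambda_{i,j} \otimes \ell_i^{\otimes (m-j)} \in \mathfrak{c}.
\]
The terms with $2 \leq j<m$ vanish by the definition of a lift. The term with $j=1$ is symmetric in its first two entries by the same definition, and it is visibly symmetric in its last $m-1$ entries. So it is a symmetric tensor of length $m \geq 2$, and hence a linear combination of shuffle products. What remains is the one-letter word $\sum_i n_i\lambda_{i,m}$.
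\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:conjecture}]
After possibly changing the sign of $\varphi_m$, Proposition \ref{prop:enhanced} says that $\eLi_m = \reg \circ \varphi_m$.

If $\varphi_m$ is surjective, then by Theorem \ref{thm:bd} it is a Galois-equivariant isomorphism. By Theorem \ref{thm:main} the elements $\beta_A \coloneqq \varphi_m^{-1}(\xi_A)$ then have the conjectured properties. Conversely, suppose that elements $\beta_A$ with these properties exist. The uniqueness in Theorem \ref{thm:main} gives $\varphi_m(\beta_A) = \xi_A$, and as the $\xi_A$ are a basis, $\varphi_m$ is surjective.

The statement for $m \leq 4$ now follows from Theorem \ref{thm:low-weight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiple}]
By \cite[Theorem A and Corollary B]{KRS26}, for any number field $F$ the space $\LM_m(F)$ is spanned by the motivic multiple polylogarithms $\Li^{\mathrm{MTM}}_{n_1,\dots,n_t}(a_1,\dots,a_t)$ with $n_1+\cdots+n_t = m$ and $a_i \in F$. We apply this to $\xi_A \in K_{2m-1}(F)_\Q \subseteq \LM_m(F)$. This element lies in the kernel of the cobracket, and by Theorem \ref{thm:main} its Hodge realisation is $\ezeta_m(A)$.
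\end{proof}

\end{document}
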